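\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\bu{\boldsymbol{u}}
\def\bx{\boldsymbol{x}}
\def\be{\boldsymbol{e}}
\def\bn{\boldsymbol{n}}
\def\bff{\boldsymbol{f}}
\def\R{\mathbb{R}}
\def\Re{\operatorname{Re}}
\def\dv{\operatorname{div}}
\def\curl{\operatorname{curl}}

\begin{document}

\title{Solutions with critical decay to the two-dimensional stationary
Navier-Stokes equations beyond scale invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guillod and Wittwer classified the steady Navier-Stokes flows in
$\R^2\setminus\{\boldsymbol 0\}$ that are invariant under a one-parameter
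group of scalings and rotations. We prove classification theorems in which
this invariance is dropped, or is assumed for one scaling only. Without any
symmetry, a solution bounded by $K/|\bx|$, with $K$ arbitrary, whose angular
momentum oscillates little on circles is a potential flow, a Guillod-Wittwer
spiral, or a transition from a spiral to a potential flow. All three cases
occur. Invariance under a single scaling and rotation forces a potential flow
or a spiral if the scaling factor is close to one, or if the angular momentum
is small, however large the radial velocity is. As an application, we find the
sharp threshold for a small force of zero mean to produce a small solution in
the plane decaying like $|\bx|^{-1}$.
\end{abstract}
{\small\textit{Keywords:} Navier-Stokes equations, Discrete self-similarity,
Spirals, Asymptotic behavior\\
\textit{MSC class:} 35Q30, 76D05, 76D03, 35B53, 37L10}

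\section{Introduction}

This paper concerns smooth solutions in $\Omega=\R^2\setminus\{\boldsymbol 0\}$ of
\begin{equation}\label{eq:ns}
\Delta\bu-\nabla p=\bu\cdot\nabla\bu\,,\qquad \nabla\cdot\bu=0\,,\qquad
\sup_{\Omega}|\bx|\,|\bu(\bx)|<\infty\,.
\end{equation}
Every solution has a flux and a torque,
\[
\Phi=\int_{|\bx|=r}\bu\cdot\bn\,,\qquad
M=\int_{|\bx|=r}\bx\wedge\big(\bu\otimes\bu+p-\nabla\bu-(\nabla\bu)^T\big)\bn\,,
\]
where $\bn=\be_r$, and neither depends on $r$. For $\lambda>0$ and a rotation
$\mathbf R$, we consider the symmetry
\begin{equation}\label{eq:sym}
\lambda\bu(\lambda\bx)=\mathbf R^{-1}\bu(\mathbf R\bx)\,.
\end{equation}
Two families of explicit solutions are known. The first consists of the
\emph{potential flows}
\[
\bu=\frac{\Phi}{2\pi r}\be_r+\frac{\mu}{r}\be_\theta\,.
\]
The second consists of the \emph{spiral solutions}
\begin{equation}\label{eq:spiral}
\bu_{n,\Phi,a}=\frac{g(z)-2}{r}\,\be_r-a\,\frac{g(z)+2}{r}\,\be_\theta\,,
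\qquad z=\theta_0+\theta+a\log r\,,
\end{equation}
where $g$ has minimal period $2\pi/n$ and solves
$(1+a^2)g''+g^2=\text{const}$. They exist when $4+\Phi/\pi<n^2(1+a^2)$. For
$a=0$ they are the Jeffery-Hamel flows \citep{Hamel}. \citet{Sverak} showed
that these and the potential flows are the only scale-invariant solutions. The
main theorem of \citet{GW}, which we use below, states that \emph{a solution
satisfying \eqref{eq:sym} for all $\lambda>0$, with a rotation depending on
$\lambda$ in a continuously differentiable way, is a potential flow or a spiral
solution}. The classification of \eqref{eq:ns} without this invariance is
listed as open by \citet{SZ}.

We call $\bu$ a \emph{transition solution} if there are a spiral solution
$\bu_-$ and a potential flow $\bu_+$ such that
\[
\lim_{r\to0}\,\min_{\theta_0}\,\max_{|\bx|=r}r|\bu-\bu_-|=0\,,\qquad
\lim_{r\to\infty}\,\max_{|\bx|=r}r|\bu-\bu_+|=0\,.
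\]
Our first result assumes no symmetry.

\begin{thm}\label{thm:class}
For every $K>0$ there is $\delta>0$ such that any solution of \eqref{eq:ns} with
\begin{equation}\label{eq:hyp}
\max_{|\bx|=r}|\bu|\le\frac Kr\,,\qquad
\max_{|\bx|=r}\bx\wedge\bu-\min_{|\bx|=r}\bx\wedge\bu\le\delta
\end{equation}
for all $r>0$ is a potential flow, a spiral solution or a transition solution.
Two transition solutions satisfying \eqref{eq:hyp} with the same flux and
torque differ by a scaling and a rotation.

Moreover, if $4+\Phi_c/\pi=n^2(1+a_c^2)$, then every spiral solution
$\bu_{n,\Phi,a}$ with $(\Phi,a)$ close to $(\Phi_c,a_c)$ is the limit at the
origin of a transition solution. In particular, transition solutions exist for
every flux $\Phi\ge-3\pi$.
\end{thm}

The second result assumes \eqref{eq:sym} for one value of $\lambda$ only.

\begin{thm}\label{thm:dss}
For every $\lambda>1$ there is $\delta_\lambda>0$ with the following property.
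Let $\bu$ be a solution of \eqref{eq:ns} which satisfies \eqref{eq:sym} for
this $\lambda$ and some rotation $\mathbf R$, and let $K=\sup|\bx||\bu|$. Then
$\bu$ is a potential flow or a spiral solution provided that either
\[
\text{\textup{(a)}}\quad (K+2)^2\log\lambda<\sqrt3\,\pi\,,
\qquad\text{or}\qquad
\text{\textup{(b)}}\quad \sup_\Omega|\bx\wedge\bu|\le\delta_\lambda\sqrt{1+K}\,.
\]
\end{thm}

\begin{rem}
A solution with the full invariance of \citet{GW} satisfies (a) for $\lambda$
close to one, so Theorem~\ref{thm:dss} extends their classification. Condition
(b) puts no upper bound on the radial velocity. Theorem~\ref{thm:class} covers
all small solutions, and a neighborhood of every scale-invariant solution of
any size. We do not know whether \eqref{eq:sym} for a single $\lambda$ suffices
without (a) or (b), nor whether the second condition in \eqref{eq:hyp} can be
removed.
\end{rem}

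\begin{rem}
In three dimensions, \citet{Sverak} conjectured that the analogue of
\eqref{eq:ns} has only the Landau solutions. This is known for small solutions
\citep{MT}. \citet{SZ} proved it for solutions that are self-similar up to a
slow or a fast rotation, or discretely self-similar with $\lambda$ close to
one. Their results are the counterpart of (a), and they also use compactness
together with a linear classification. \citet{KT} gave evidence that no
discretely self-similar solutions bifurcate from the Landau solutions;
Proposition~\ref{prop:lin} below excludes such a bifurcation from all
Jeffery-Hamel flows. In dimension four and higher only the zero solution exists
\citep{BGLWX}. In two dimensions, the bifurcations of the potential flows and
the resulting transition trajectories were already described by \citet{GHS},
through a stability and weakly nonlinear analysis. What we add for these
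trajectories is an existence proof and the completeness of the list.
\end{rem}

One reason to classify the solutions of \eqref{eq:ns} is that they describe the
far field of exterior flows. In three dimensions, \citet{KS} proved that small
exterior flows are asymptotic to Landau solutions. Theorem~\ref{thm:class}
gives a planar version.

\begin{cor}\label{cor:ext}
Let $\bu$ solve the Navier-Stokes equations in an exterior domain and satisfy
\eqref{eq:hyp} for all large $r$. Then there are potential flows or spiral
solutions $\bu^r$, with the same flux and torque as $\bu$, such that
$\max_{|\bx|=r}r|\bu-\bu^r|\to0$ as $r\to\infty$.
\end{cor}

The question that motivated \citet{GW} is the behavior of the solutions in $\R^2$ of
\begin{equation}\label{eq:forced}
\Delta\bu-\nabla p-\bu\cdot\nabla\bu=\varepsilon\bff\,,\qquad\nabla\cdot\bu=0\,,
\end{equation}
where $\bff\in C_c^\infty(\R^2)$ has zero mean. The Stokes solution decays like
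$r^{-1}$, with coefficients given by the moments
\[
\mathcal M=\int_{\R^2}\bx\wedge\bff\,,\qquad
\mathcal A=\int_{\R^2}(x_1+ix_2)(f_1+if_2)\,.
\]
Decaying solutions of the nonlinear problem are known under symmetry
assumptions or compatibility conditions \citep{Yamazaki,Guillod}, and for
forces close to a radial one \citep{MaTs}; see \citet{HW} for the exterior of a
disk. \citet{Fujii} constructed small forces in critical Besov spaces for which
no small solution exists. The simulations of \citet{Guillod} show harmonic,
spiral and double wake far fields, depending on the data. We locate the limit
of the first regime.

\begin{thm}\label{thm:forced}
There is a universal $\delta_0>0$ such that the following holds for every
$\bff\in C_c^\infty(\R^2)$ of zero mean and all $0<\varepsilon<\varepsilon_0(\bff)$.
\begin{enumerate}
\item[\textup{(a)}] If $|\mathcal A|<\sqrt6\,|\mathcal M|$, then
\eqref{eq:forced} has exactly one smooth solution with $|\bu|\le\delta_0/|\bx|$,
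and $\bu=-\frac{\varepsilon\mathcal M}{4\pi r}\be_\theta+o(r^{-1})$ at infinity.
\item[\textup{(b)}] If $|\mathcal A|>\sqrt6\,|\mathcal M|$, then
\eqref{eq:forced} has no smooth solution with $|\bu|\le\delta_0/|\bx|$.
\end{enumerate}
\end{thm}

We begin by writing \eqref{eq:ns} as an evolution equation in $\log r$,
following the idea of \citet{Kirch}. We then solve its linearization around
each scale-invariant solution, and deduce Theorem~\ref{thm:class}.
Theorem~\ref{thm:dss} comes next, and its part (b) rests on an integral
identity for discretely invariant solutions. The last section treats the forced
problem.

\section{Reduction to an evolution equation}

Let $t=\log r$ and
\[
\bu=\frac1r(v_1\be_r+v_2\be_\theta)\,,\qquad w=r^2\,\nabla\wedge\bu\,,\qquad
h=r^2\big(p+\tfrac12|\bu|^2\big)\,,
\]
with $p\to0$ at infinity. Note that $v_2=\bx\wedge\bu$. The equations become
\begin{equation}\label{eq:sys}
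\begin{aligned}
\partial_tv_1&=-\partial_\theta v_2\,, &
\partial_tw&=\partial_\theta h+(2+v_1)w\,,\\
\partial_tv_2&=\partial_\theta v_1+w\,, &
\partial_th&=-\partial_\theta w+2h+v_2w\,.
\end{aligned}
\end{equation}
We write this as $U_t=\mathcal F(U)=L_0U+N(U)$, where $U=(v_1,v_2,w,h)$ takes
values in $X=H^1(S^1;\R^4)$ and $N(U)=(0,0,v_1w,v_2w)$. The system is elliptic
in $(t,\theta)$. If $|\bu|\le K/r$, the interior estimates for the Stokes
system on annuli bound $U$ and each of its derivatives by $C(K)K$. Hence such
solutions form a compact set for locally smooth convergence. With a bar
denoting the mean over $\theta$, the conserved quantities are
\[
\Phi=2\pi\bar v_1\,,\qquad M=2\pi(2\bar v_2+\overline{v_1v_2}-\bar w)\,.
\]
From here until the last section, $\nabla$, $\Delta$, $\dv$ and $\curl$ act in
the variables $(t,\theta)$, and $\nabla^\perp=(-\partial_\theta,\partial_t)$.
Eliminating $h$ gives
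\begin{equation}\label{eq:vort}
\Delta w+(4+2v_1)w=b\cdot\nabla w\,,\qquad b=(v_1+4,v_2)\,.
\end{equation}
By the theorem of \citet{GW}, a solution with $v_t=av_\theta$ for a constant
$a$ is a potential flow or a spiral solution.

We need the profile $g$ explicitly. Up to a translation it equals
$-6(1+a^2)\wp(z+\omega')$, where $\wp$ is a Weierstrass function with real
period $2\pi/n$ and imaginary period $2\omega'$. Let $q\in(0,1)$ be the nome
and $\kappa^2=n^2(1+a^2)$. The classical Fourier expansion of $\wp$ gives
\begin{equation}\label{eq:g}
g(z)=\kappa^2\Big(\frac{E_2}{2}+12\sum_{j\ge1}\frac{jq^j}{1-q^{2j}}\cos(jnz)\Big)\,,
\qquad\overline{g^2}=\frac{\kappa^4E_4}{4}\,,
\end{equation}
where
\[
E_2=1-24\sum_{j\ge1}\frac{jq^{2j}}{1-q^{2j}}\,,\qquad
E_4=1+240\sum_{j\ge1}\frac{j^3q^{2j}}{1-q^{2j}}\,.
\]
The flux and the torque of a spiral solution are therefore
\begin{equation}\label{eq:PhiM}
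4+\frac\Phi\pi=2\bar g=\kappa^2E_2\,,\qquad
M=-2\pi a\big(\overline{g^2}+2\bar g\big)=-\frac\pi2a\kappa^2(\kappa^2E_4+4E_2)\,.
\end{equation}
The series show that $\partial_qE_2<0$ and, since $\kappa\ge1$, that
$\kappa^2E_4+4E_2>0$.

\section{Resolution of the linearized equation}

Let $U_0$ be a potential flow or a Jeffery-Hamel flow. It is an equilibrium of
\eqref{eq:sys}, and we set $L=D\mathcal F(U_0)$. This operator is a bounded
perturbation of the self-adjoint operator
$U\mapsto\partial_\theta(-v_2,v_1,h,-w)$, which has compact resolvent. So $L$
has finitely many imaginary eigenvalues, each of finite multiplicity, and
$\|(ik-L)^{-1}\|=O(1/|k|)$ for large real $k$. Let $X_c$ be the corresponding
spectral subspace and $P_c$ the spectral projection. Taking the Fourier
transform in $t$ shows that every solution of $W_t=LW$ on $\R$ with polynomial
growth takes its values in $X_c$.

\begin{prop}\label{prop:lin}
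Let $U_0$ be a Jeffery-Hamel flow. Then $L$ has no nonzero imaginary
eigenvalue. A solution of $W_t=LW$ with polynomial growth and with
$D\Phi(U_0)W=DM(U_0)W=0$ is a constant multiple of $\partial_\theta U_0$.
\end{prop}

\begin{proof}
Here $v_1=g-2$, $v_2=0$ and $w=-g'$, and $C_0=g''+g^2-4$ is constant. We denote
the components of an eigenvector by $(\dot v_1,\dot v_2,\dot w,\dot h)$. The
last one is determined by the others through the equation for $h$.

Consider an eigenvalue $ik$ with $k\in\R\setminus\{0\}$, and let
$D=\partial_\theta^2-k^2$. The equations for $v_1$ and $v_2$ give
$\dot v_1=\phi'$, $\dot v_2=-ik\phi$ and $\dot w=-D\phi$ for a periodic
function $\phi$. The linearization of \eqref{eq:vort} is
\[
D^2\phi+2gD\phi+2g'\phi'=ik\rho\,,\qquad\rho=(g+2)D\phi-g''\phi\,.
\]
Put $\xi=D\phi+(g-2)\phi$. The left-hand side equals $D\xi+\rho$, so
\[
D\xi=(ik-1)\rho\,,\qquad\rho=(g+2)\xi-C_0\phi\,.
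\]
In $L^2(S^1)$, the product $\langle\rho,\xi\rangle$ is real, because $D+g-2$ is
symmetric. The product $\langle D\xi,\xi\rangle$ is also real. Since $k\ne0$,
both vanish, and so $\xi=0$. It follows that $\rho=0$ and $C_0\phi=0$.

It remains to treat $C_0=0$. Then $B=g+2$ solves $B''+(g-2)B=0$. At a minimum
of $g$ we have $g^2\le4$, so $B\ge0$, and $B>0$ by uniqueness for this linear
equation. Hence $\partial_\theta^2+g-2\le0$, and $\xi=0$ again forces $\phi=0$.

Next we compute $\ker L$. There $\dot v_2$ is constant, $\dot w=-\dot v_1'$ and
\[
\dot v_1''+2g\dot v_1=\dot v_2\,g'+\text{const}\,.
\]
Integrating against $g'$ gives $\dot v_2=0$. The equation $(y''+2gy)'=0$ has
the three solutions $g'$, $\partial_qg$ and $2g+\theta g'$. The last is not
periodic, and the second has nonzero mean by \eqref{eq:PhiM}. So the elements
of $\ker L$ with $D\Phi(U_0)W=0$ are the multiples of $\partial_\theta U_0$.

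Now let $W$ be as in the statement. It is a polynomial in $t$. If its degree is
positive, then after differentiation and normalization we may assume that
$W=t\,\partial_\theta U_0+W_0$. Differentiating the spiral solutions in $a$ at
$a=0$, with $n$ and $\Phi$ fixed, gives another solution
$t\,\partial_\theta U_0+W_1$. On this solution $D\Phi(U_0)$ vanishes, while
$DM(U_0)$ does not, by \eqref{eq:PhiM}. But $W_1-W_0$ is then a multiple of
$\partial_\theta U_0$, on which $DM(U_0)$ vanishes. This is a contradiction.
Hence $W$ is constant and belongs to $\ker L$.
\end{proof}

Let now $U_0=(\gamma-2,\mu,0,0)$ be a potential flow, so that
$\gamma=2+\Phi/2\pi$ and $M=2\pi\gamma\mu$. On the Fourier mode $e^{ij\theta}$
the matrix of $L$ is block triangular. Its eigenvalues are $\pm j$ and the two
roots $\nu$ of
\begin{equation}\label{eq:disp}
(\nu-2)(\nu-\gamma)=j^2+ij\mu\,.
\end{equation}
For $j\ne0$, a root $\nu=ik$ requires $j^2+k^2=2\gamma$ and
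$(\gamma+2)k=-j\mu$. Thus it exists exactly when $\gamma>0$ and $|j|=n$, where
\[
\Sigma:=2\gamma-n^2(1+\alpha^2)=0\,,\qquad\alpha=-\frac{\mu}{\gamma+2}\,.
\]
If this holds for some integer $n\ge1$, we call $U_0$ \emph{critical}. The
integer $n$ is then unique, and the root is simple. By \eqref{eq:g}, the
critical flows are the limits of the spiral solutions as $q\to0$, with
$a=\alpha$. If $U_0$ is not critical, the elements of $X_c$ do not depend on
$\theta$. If it is critical, $X_c$ is spanned by the constants $(1,0,0,0)$,
$(0,1,0,0)$ and one complex eigenvector in the mode $n$. We denote by
$A\in\mathbb C$ the coordinate of $P_cU$ along this eigenvector.

Finally, the matrix in the mode $j$ is $j$ times a fixed Hermitian matrix with
eigenvalues $\pm1$, plus a fixed matrix. So $W_t=LW$ has an exponential
dichotomy on $(1-P_c)X$. For $U_0=0$ all eigenvalues are integers, and any rate
below one is admissible.

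\section{Classification of the solutions}

We first treat solutions that stay close to a set of equilibria. In the next
proposition the closeness may depend on $K$.

\begin{prop}\label{prop:rigid}
Let $\mathcal C$ be either the set of rotations of a Jeffery-Hamel flow, or a
compact set of noncritical potential flows. A solution with $|\bu|\le K/r$ such
that $U(t)$ is sufficiently close to $\mathcal C$ for all $t\in\R$ is a spiral
solution in the first case, and a potential flow in the second.
\end{prop}

\begin{proof}
Norms and products are those of $L^2(S^1)$. In the first case $\|U_\theta\|$ is
bounded below, and we set
\[
a(t)=\frac{\langle U_t,U_\theta\rangle}{\|U_\theta\|^2}\,,\qquad
Y=U_t-a(t)U_\theta\,,\qquad m=\sup_t\|Y(t)\|\,.
\]
We have $Y_t=D\mathcal F(U)Y-a'U_\theta$. Differentiating
$\langle Y,U_\theta\rangle=0$ and integrating by parts in $\theta$ gives
$|a'|\le Cm$. So if $m=0$, then $a$ is constant and $U$ is a spiral solution.

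Suppose that there are solutions $U^i$ with $m_i>0$ and
$\sup_t\operatorname{dist}(U^i(t),\mathcal C)\to0$. After a translation in $t$
we may assume that $\|Y^i(0)\|\ge m_i/2$. A subsequence of $U^i$ converges
locally to a solution with values in $\mathcal C$, which must be a constant
$U_0$. The functions
\[
W^i=\frac{U^i_t-a_i(0)U^i_\theta}{m_i}
\]
solve the linearization of \eqref{eq:sys} at $U^i$, and
$\|W^i(t)\|\le C(1+|t|)$. They also satisfy $D\Phi(U^i)W^i=DM(U^i)W^i=0$,
because $\Phi$ and $M$ are conserved and invariant under rotations. By elliptic
estimates a subsequence converges locally smoothly to a solution $W$ as in
Proposition~\ref{prop:lin}. But $W(0)$ is nonzero and orthogonal to
$\partial_\theta U_0$, a contradiction.

In the second case we argue in the same way with
$W^i=U^i_\theta/\sup_t\|U^i_\theta\|$. The limit would be a nonzero bounded
solution of $W_t=LW$ with zero mean in $\theta$, which is impossible at a
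noncritical flow. So $U$ does not depend on $\theta$. Then $v_1$ is constant,
$\partial_tv_2=w$ and $\partial_tw=(2+v_1)w$. Since $U$ is bounded on $\R$, we
get $w=0$.
\end{proof}

Near a critical flow $U_0$ we use a center manifold. The difference $W=U-U_0$
solves $W_t=LW+N(W)$. Let $\tilde N(W)=\beta(\|W\|_X/\eta)N(W)$, where $\beta$
is a smooth cutoff function equal to one near zero. The Lipschitz constant of
$\tilde N$ is $O(\eta)$. Given the dichotomy above, the center manifold theorem
\citep[Theorems 1 and 2]{VI} states the following. Fix $k$, and a rate $\tau>0$
below that of the dichotomy. For small $\eta$, the solutions of
$W_t=LW+\tilde N(W)$ on $\R$ that are $O(e^{\tau|t|})$ are exactly the orbits of
a flow on a $C^k$ graph over $X_c$, tangent to $X_c$ at zero. This graph is
invariant under rotations, since the equation is. We fix $k$ large, and only use
the part of the graph where $\tilde N=N$.

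\begin{prop}\label{prop:crit}
Near a critical flow $U_0$, the quantities $(\Phi,M,A)$ are coordinates on the
center manifold. There are $A_1>0$ and a continuous function
$A_*(\Phi,M)\ge0$, vanishing at $U_0$, such that for $(\Phi,M)$ near their
values at $U_0$,
\[
\partial_t|A|<0\quad\text{if }0<|A|<A_*\,,\qquad
\partial_t|A|>0\quad\text{if }A_*<|A|\le A_1\,.
\]
The point $A=0$ is a potential flow. If $A_*>0$, the circle $|A|=A_*$ consists
of the rotations of a spiral solution, and the orbits with $0<|A|<A_*$ are
transition solutions, which differ by scalings and rotations. There are no
other solutions that stay close to $U_0$ for all $t\in\R$.
\end{prop}

\begin{proof}
We have $\partial M/\partial\mu=2\pi\gamma\ne0$, so $(\Phi,M,A)$ are
coordinates. A rotation by $\vartheta$ multiplies $A$ by $e^{in\vartheta}$.
Hence the reduced equation is
\[
A_t=A\,G(\Phi,M,|A|^2)\,,\qquad G\in C^1\,.
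\]
The nearby potential flows lie on the manifold and fill the set $A=0$. So
$G(\Phi,M,0)$ is the root of \eqref{eq:disp} close to the imaginary axis, with
$j=n$ and $\mu=M/2\pi\gamma$. Its real part $x$ satisfies
\[
x(\gamma+2-x)+n^2\mu^2\big[(\gamma+2-2x)^{-2}-(\gamma+2)^{-2}\big]=\Sigma\,.
\]
The left-hand side vanishes at $x=0$ with positive derivative. Therefore
$\Re G(\Phi,M,0)$ is $\Sigma$ times a factor bounded below by a positive
constant.

The sign of the cubic term can be read off from the spiral solutions. Those
close to $U_0$ lie on the manifold. They move by rotation and have
$0<|A|\le Cq$, so $\Re G=0$ on them. For their flux and torque,
\eqref{eq:PhiM} gives $\gamma=\bar g$ and
\[
|\alpha|=|a|\,\frac{\overline{g^2}+2\bar g}{\bar g^2+2\bar g}\ge|a|\,,\qquad
\Sigma\le\kappa^2(E_2-1)\le-24q^2\,.
\]
Hence $\Re G(\Phi,M,|A|^2)-\Re G(\Phi,M,0)\ge c|A|^2$ on these solutions, with
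$c>0$. Letting $q\to0$ shows that $\partial\Re G/\partial|A|^2>0$ at $U_0$, and
thus nearby.

We let $A_*^2$ be the unique zero of $\Re G(\Phi,M,\cdot)$ if $\Sigma<0$, and
$A_*=0$ otherwise. This gives the signs of $\partial_t|A|$. On the circle
$|A|=A_*$ the motion is a uniform rotation, so the solution is a spiral. If
$0<|A|<A_*$, then $|A|\to A_*$ as $t\to-\infty$ and $A\to0$ as $t\to\infty$.
Any two such orbits differ by a translation in $t$ and a rotation. An orbit
with $|A|>A_*$ reaches $|A|=A_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Fix $K$, and let $\mathcal B_\delta\subset X$ be the set of the values $U(t)$
of all solutions satisfying \eqref{eq:hyp}. These sets are compact, and
$\bigcap_{\delta>0}\mathcal B_\delta=\mathcal B_0$.

If $\delta=0$, then $v_2$ depends only on $t$, and so $v_1$ depends only on
$\theta$. The mean of the equation for $w$ is $v_2''=(2+\bar v_1)v_2'$. As
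$v_2$ is bounded, it is constant. Thus $\mathcal B_0$ consists of
scale-invariant solutions.

Fix $(\Phi,M)$. By \eqref{eq:PhiM}, for each $n$ there is at most one
Jeffery-Hamel flow with this flux, up to rotation. Moreover
$n^4/4\le\overline{g^2}\le(K+2)^2$. If $\Phi\ne-4\pi$, there is one potential
flow with this flux and torque. If $\Phi=-4\pi$, no potential flow is critical.
So the part of $\mathcal B_0$ with flux $\Phi$ and torque $M$ is covered by
finitely many disjoint open sets, in each of which
Proposition~\ref{prop:rigid} or Proposition~\ref{prop:crit} applies. At most
one of them surrounds a critical flow.

By compactness, for small $\delta$ these open sets also cover the points of
$\mathcal B_\delta$ whose flux and torque are within $\delta$ of $(\Phi,M)$.
The possible values of $(\Phi,M)$ range over a compact set. We therefore obtain
one $\delta>0$ such that every connected subset of $\mathcal B_\delta$ with
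constant flux and torque lies in one of these open sets. Applied to an orbit,
this gives the classification and the uniqueness.

A spiral solution $\bu_{n,\Phi,a}$ with $(\Phi,a)$ close to $(\Phi_c,a_c)$ has
small $q$. So it lies on a circle $|A|=A_*$ of Proposition~\ref{prop:crit},
from which a transition solution starts. For $\Phi\ge-3\pi$ we take $n=1$ and
$a$ slightly larger than $\sqrt{3+\Phi/\pi}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
The limit set of $U(t)$ as $t\to\infty$ is a connected subset of
$\mathcal B_\delta$ with constant flux and torque, and it is a union of
complete orbits. So it lies in one of the open sets above, and we only need to
exclude that it contains a transition solution. If it did, $|A(U(t))|$ would
approach both $0$ and $A_*$ at arbitrarily large times. It would then cross the
value $A_*/2$ upwards along a sequence $t_i\to\infty$. In the limit we would
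obtain an orbit on the center manifold with $|A|=A_*/2$ and
$\partial_t|A|\ge0$ at some time. This contradicts
Proposition~\ref{prop:crit}.
\end{proof}

\section{Solutions invariant under a single scaling}

Assume \eqref{eq:sym}, and let $\vartheta\in[0,2\pi)$ be the angle of
$\mathbf R$. Then $v$ is periodic under the lattice generated by $(0,2\pi)$ and
$(\log\lambda,-\vartheta)$. In this section, integrals and norms are taken over
the quotient torus, $\|\cdot\|$ is the $L^2$ norm, and $\langle\cdot\rangle$ is
the mean. Let $Z=(v_1^2-v_2^2,\,2v_1v_2)$, the complex square of $v$. Since
$\dv v=0$,
\begin{equation}\label{eq:Z}
\curl Z=2v_1w\,,\qquad\dv Z=-2v_2w\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dss}\,\textup{(a)}]
Equation \eqref{eq:vort} can be written as
\[
(\Delta-4\partial_t+4)w=(\partial_t-2)(v_1w)+\partial_\theta(v_2w)\,.
\]
At a frequency $\zeta\ne0$ we have $|\hat w|=|\zeta||\hat v|$ and, by
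\eqref{eq:Z}, $|\widehat{vw}|=\frac12|\zeta||\hat Z|$. Hence
$(|\zeta|^2-4)|\hat v|\le\frac12(|\zeta|+2)|\hat Z|$, that is
\[
(|\zeta|-2)\,|\hat v(\zeta)|\le\tfrac12|\hat Z(\zeta)|\,.
\]
The lattice has covolume $2\pi\log\lambda$, so it contains a vector $e\ne0$
with $|e|^2\le4\pi\log\lambda/\sqrt3$. By (a), $\Lambda=2\pi/|e|$ satisfies
$\Lambda>K+2$. Every frequency with $\zeta\cdot e\ne0$ has $|\zeta|\ge\Lambda$.
Multiplying the last inequality by $|\zeta\cdot e|$ and summing the squares, we
obtain
\[
(\Lambda-2)\|e\cdot\nabla v\|\le\tfrac12\|e\cdot\nabla Z\|\le K\|e\cdot\nabla v\|\,.
\]
So $e\cdot\nabla v=0$. Since $|e|<2\pi$, the vector $e$ is not parallel to the
$\theta$-axis, and therefore $v_t=av_\theta$ for some $a$.
\end{proof}

Part (b) uses a nonlinear version of the computation in
Proposition~\ref{prop:lin}. Let $\sigma$ be the solution of
$\Delta\sigma=b\cdot\nabla w$ with zero mean, and set
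\[
\Pi=\Delta v_1+b_1v_1+\sigma_\theta\,,\qquad c=\langle v_1v_2\rangle\,.
\]

\begin{prop}\label{prop:id}
For every $a\in\R$, with $\chi=v_2+ab_1$, we have
\begin{align}
\Delta v_2+v_1v_2&=\sigma_t-\sigma+c\,,\label{eq:i1}\\
\nabla\Pi+\nabla^\perp\sigma&=b\cdot\nabla v
=2b_1\nabla^\perp\chi-\nabla^\perp(b_1\chi)\,,\label{eq:i2}\\
\Pi v_2-cb_1&=b\cdot\nabla\sigma-b_1\sigma-\Delta\sigma\,,\label{eq:i3}\\
\|\nabla\sigma\|^2&=2\int b_1v_2\,\chi\,\chi_\theta\,.\label{eq:i4}
\end{align}
\end{prop}

\begin{proof}
We use $\Delta v_1=-w_\theta$ and $\Delta v_2=w_t$. By \eqref{eq:Z},
$\Delta(v_1v_2)=(v_1w)_t-(v_2w)_\theta$. Together with \eqref{eq:vort} this
gives $\Delta(w_t+v_1v_2)=(\partial_t-1)(b\cdot\nabla w)$, which is
\eqref{eq:i1}.

Thus $(\sigma-w)_t=v_1v_2+\sigma-c$, while \eqref{eq:vort} reads
$\Delta(\sigma-w)=(4+2v_1)w$. Differentiating
$\Pi=(\sigma-w)_\theta+b_1v_1$, we find
\begin{align*}
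\Pi_t&=(v_1v_2+\sigma)_\theta+(4+2v_1)\partial_tv_1=b\cdot\nabla v_1+\sigma_\theta\,,\\
\Pi_\theta&=-(v_1v_2+\sigma)_t+(4+2v_1)\partial_tv_2=b\cdot\nabla v_2-\sigma_t\,.
\end{align*}
This is the first equality in \eqref{eq:i2}. The second follows from
$\dv v=0$. To obtain \eqref{eq:i3}, we insert \eqref{eq:i1} and the definition
of $\Pi$ into $\Delta\sigma=b_1\Delta v_2-v_2\Delta v_1$.

We turn to \eqref{eq:i4}. We have $\int\sigma\Delta w=\int w\,b\cdot\nabla w=0$
and, by \eqref{eq:i2}, $\int\sigma w=-\int v\cdot(b\cdot\nabla v)=0$.
Multiplying $\Delta(\sigma-w)=4w+\curl Z$ by $\sigma$ therefore gives
\[
\|\nabla\sigma\|^2=\int Z\cdot\nabla^\perp\sigma
=\int Z\cdot(b\cdot\nabla v)+\int\Pi\,\dv Z\,.
\]
In the first integral,
$Z\cdot(b\cdot\nabla v)=b\cdot\nabla(v_1^3/3+v_1v_2^2)-2v_2^2\,b\cdot\nabla v_1$.
For the second, the divergence of \eqref{eq:i2} gives
$\Delta(\Pi-v_2^2)=\partial_t\dv Z$. Since $\partial_t\Delta^{-1}$ is
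antisymmetric, $\Pi-v_2^2$ is orthogonal to $\dv Z$. Hence
\[
\|\nabla\sigma\|^2=-2\int v_2^2\,(b\cdot\nabla v_1+v_2w)
=-2\int v_2^2\,(b_1\partial_tv_1+v_2\partial_tv_2)
=2\int b_1v_2^2\,\partial_\theta v_2\,.
\]
This is \eqref{eq:i4} for $a=0$. For general $a$ the integrand changes by
$\frac a2(b_1^2v_2^2)_\theta+\frac{a^2}3v_2(b_1^3)_\theta$. Its integral is
$\frac{a^2}{3}\int b_1^3\,\partial_tb_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dss}\,\textup{(b)}]
A transition solution cannot satisfy \eqref{eq:sym} with $\lambda>1$. So for
any fixed $K_0$, the case $K\le K_0$ follows from Theorem~\ref{thm:class}. It
remains to treat the case where $K$ is large and $|v_2|\le\delta K^{1/2}$ with
$\delta$ small. The constants in $\lesssim$ depend only on $\lambda$. By
\eqref{eq:i2}, $\Delta\Pi=2\dv(b_1\nabla^\perp\chi)$, so for every $a$,
\begin{equation}\label{eq:CZ}
\|\nabla\Pi\|_{L^p}\lesssim K\|\nabla\chi\|_{L^p}\,,\qquad p=2,4\,.
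\end{equation}

We first take $a=0$, and define $s$ by $\|\Delta v_2\|=\delta K^{3/2}s$. By
interpolation,
\[
\|\nabla v_2\|_{L^4}^2\lesssim\|v_2\|_{L^\infty}\|\Delta v_2\|\le\delta^2K^2s\,.
\]
Then \eqref{eq:i4} gives $\|\nabla\sigma\|^2\lesssim\delta^3K^3s^{1/2}$, and
\eqref{eq:i1} gives $s\lesssim1+s^{1/4}$. So $s\lesssim1$. Let
$\Pi_0=\langle\Pi\rangle=\langle b_1v_1\rangle\ge-4$ and
$\tilde\Pi=\Pi-\Pi_0$. By \eqref{eq:CZ} and Morrey's inequality,
\begin{equation}\label{eq:apriori}
\|\nabla\sigma\|\lesssim\delta^{3/2}K^{3/2}\,,\qquad
\|\tilde\Pi\|_{L^\infty}\lesssim\delta K^2\,.
\end{equation}

We claim that $\Pi_0\gtrsim K^2$ for large $K$ and small $\delta$. Otherwise
there is a sequence of solutions with $K\to\infty$, $\delta\to0$ and
$\Pi_0/K^2\to0$. Let $y_0$ be a maximum point of $|v_1|$, and set
$V(y)=K^{-1}v_1(y_0+K^{-1/2}y)$. Then $|V|\le1$ and $|V(0)|\to1$. By the
definition of $\Pi$ and \eqref{eq:apriori}, $\Delta V+V^2\to0$ in
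$L^2_{\mathrm{loc}}(\R^2)$. So $V$ is bounded in $H^2_{\mathrm{loc}}$, and a
subsequence converges locally uniformly to a bounded nonzero solution of
$\Delta V=-V^2$ in $\R^2$. This is impossible, because a bounded superharmonic
function in the plane is constant.

We now choose $a=-c/\Pi_0$, so that $|a|\lesssim\delta K^{-1/2}$. Then
\eqref{eq:i1}, the definition of $\Pi$ and \eqref{eq:i3} give
\begin{align}
\Delta\chi+v_1\chi&=\sigma_t-a\sigma_\theta-\sigma+a\tilde\Pi\,,\label{eq:c1}\\
\Pi_0\chi&=b\cdot\nabla\sigma-b_1\sigma-\Delta\sigma-\tilde\Pi v_2\,.\label{eq:c2}
\end{align}
Let $Q^2=K\|\chi\|^2+\|\nabla\chi\|^2$. By \eqref{eq:i4}, \eqref{eq:CZ} and the
Poincar\'e inequality,
\[
\|\sigma\|+\|\nabla\sigma\|\lesssim\delta^{1/2}K^{1/2}Q\,,\qquad
\|\tilde\Pi\|\lesssim KQ\,.
\]
Multiplying \eqref{eq:c1} by $\chi$ gives
$\|\nabla\chi\|^2\le K\|\chi\|^2+O(\delta^{1/2})Q^2$. So
$Q^2\le4K\|\chi\|^2$ for small $\delta$. Multiplying \eqref{eq:c2} by $\chi$
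gives
\[
K^2\|\chi\|^2\lesssim\|\nabla\sigma\|\big(K\|\chi\|+\|\nabla\chi\|\big)
+\delta K^{1/2}\|\tilde\Pi\|\|\chi\|
\lesssim\delta^{1/2}KQ^2\lesssim\delta^{1/2}K^2\|\chi\|^2\,.
\]
For small $\delta$ we conclude that $\chi=0$. Since
$v_t-av_\theta=\nabla^\perp\chi$, the proof is complete.
\end{proof}

\section{Discussion of solutions and the forced problem}

The small solutions are described by Proposition~\ref{prop:crit} at $U_0=0$,
which is critical with $n=2$. Here $L_0=0$ on $X_c$, and the velocity of $P_cU$
is $\big(\bar v_1+\Re(Ae^{2i\theta}),\,\bar v_2-\bar w/2\big)$, where
\[
A=\frac1{4\pi}\int_0^{2\pi}(h+iw)e^{-2i\theta}\,\mathrm d\theta\,.
\]
For the small spiral solutions with zero flux, \eqref{eq:g} and \eqref{eq:PhiM}
give $a^2\sim24q^2$, $|A|\sim48q$ and $M\sim-16\pi a$. Hence
\begin{equation}\label{eq:Astar}
A_*(0,M)=\frac{\sqrt6}{4\pi}|M|+o(M)\,.
\end{equation}

\citet{GW} expected their solutions to belong to a family with one more
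parameter. The transition solutions are such a family: at zero flux they depend
on the torque, an angle and a length scale. This matches the number of
parameters of the Stokes far field. However, they fill only the region
$|A|<A_*$, whose boundary consists of spiral solutions. This is the origin of
the threshold in Theorem~\ref{thm:forced}.

\begin{proof}[Proof of Theorem~\ref{thm:forced}]
In $\Omega$, problem \eqref{eq:forced} reads
\[
U_t=L_0U+N(U)+\varepsilon F\,,\qquad F=r^3(0,0,f_\theta,-f_r)\,,
\]
where $f_r$ and $f_\theta$ are the polar components of $\bff$. The source $F$
is $O(e^{3t})$ as $t\to-\infty$, and vanishes for $t\ge t_0$. The vector
$\int_\R P_cF\,\mathrm dt$ has coordinates $\bar v_1=0$,
$\bar v_2=-\mathcal M/4\pi$ and $A=-\mathcal A^*/4\pi$, where $\mathcal A^*$ is
the complex conjugate of $\mathcal A$.

Let $\mathcal X_\pm$ be the space of continuous maps $W:\R\to X$ with
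$\sup_te^{\mp t/2}\|W(t)\|_X<\infty$. By the dichotomy, $\partial_t-L_0$ has a
bounded inverse on each of these spaces. We fix the cutoff radius $\eta$ small,
independently of $\bff$. By contraction, the truncated equation
\begin{equation}\label{eq:trunc}
U_t=L_0U+\tilde N(U)+\varepsilon F
\end{equation}
has a unique solution $U\in\mathcal X_+$, and its norm is $O(\varepsilon)$. It
has zero flux, and with $t_1=t_0+1$,
\[
P_cU(t_1)=\int_{-\infty}^{t_1}P_c\big(\tilde N(U)+\varepsilon F\big)\,\mathrm dt
=\varepsilon\int_\R P_cF\,\mathrm dt+O(\varepsilon^2)\,.
\]

We next find an orbit on the center manifold which attracts $U$. Let $\psi(t)$
be smooth, equal to zero for $t\le t_0$ and to one for $t\ge t_1$. Consider
\[
W_t-L_0W=\tilde N(\psi U+W)-\psi\tilde N(U)-\psi'U\,.
\]
For $W=0$ the right-hand side is $O(\varepsilon)$ and supported in $[t_0,t_1]$.
So by contraction there is a solution $W\in\mathcal X_-$ of norm
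$O(\varepsilon)$. Then $\tilde U=\psi U+W$ solves \eqref{eq:trunc} without
force and is $O(\varepsilon e^{|t|/2})$. Hence it lies on the center manifold.
For $t\ge t_1$ we have $\tilde U-U=O(\varepsilon e^{-t/2})$. The truncated
equation conserves the flux, so $\tilde U$ has zero flux. Moreover, by
dominated convergence,
\[
\|P_c(\tilde U-U)(t_1)\|_X\le C\int_{t_1}^\infty
\min(\eta,\varepsilon e^{t/2})\,\varepsilon e^{-t/2}\,\mathrm dt=o(\varepsilon)\,.
\]
The coordinates of $\tilde U(t_1)$ therefore satisfy
\begin{equation}\label{eq:coord}
\Phi=0\,,\qquad M=-\varepsilon\mathcal M+o(\varepsilon)\,,\qquad
|A|=\frac{\varepsilon|\mathcal A|}{4\pi}+o(\varepsilon)\,.
\end{equation}

Now let $\bu$ be any smooth solution of \eqref{eq:forced} with
$|\bu|\le\delta_0/r$. Its image in $X$ is $O(e^t)$ as $t\to-\infty$. By the
interior estimates it is bounded by $C\delta_0+O(\varepsilon)$ for all $t$,
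with $C$ universal. For small $\delta_0$ and $\varepsilon$ it thus solves
\eqref{eq:trunc}, and equals $U$. This proves the uniqueness in (a).

If $|\mathcal A|>\sqrt6|\mathcal M|$, then \eqref{eq:Astar} and
\eqref{eq:coord} give $|A|>A_*$. By Proposition~\ref{prop:crit}, $\tilde U$
reaches $|A|=A_1$ at a later time, and then $|A(U)|\ge A_1/2$. This is
incompatible with the bound $C\delta_0+O(\varepsilon)$ if $\delta_0$ is a small
enough universal constant. This proves (b).

If $|\mathcal A|<\sqrt6|\mathcal M|$, then $|A|<A_*$. So $\tilde U$ remains
$O(\varepsilon)$ for $t\ge t_1$ and tends to a potential flow. Hence
$U=O(\varepsilon)$ on $\R$, the cutoff is inactive, and $U$ defines a smooth
solution $\bu$ of \eqref{eq:forced} in $\Omega$. Its torque tends to zero as
$t\to-\infty$, and its $t$-derivative is
$-2\pi\varepsilon\,\overline{r^3f_\theta}$. So the torque equals
$-\varepsilon\mathcal M$ for large $t$, which identifies the limit.

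It remains to remove the singularity at the origin, where $\bu=O(r^{-1/2})$.
This bound implies $\nabla\cdot\bu=0$ in $\R^2$. In Cartesian coordinates, the
distribution
\[
T(\phi)=\int_{\R^2}\big(\bu\cdot\Delta\nabla^\perp\phi
+\bu\otimes\bu:\nabla\nabla^\perp\phi-\varepsilon\bff\cdot\nabla^\perp\phi\big)
\]
is supported at the origin. If $\phi$ and $\nabla\phi$ vanish there, cutting
$\phi$ off at scale $\rho\to0$ gives $T(\phi)=O(\rho^{1/2})$, so $T(\phi)=0$.
If $\phi$ is an affine function cut off at scale $R\to\infty$, then
$T(\phi)=O(R^{-1})$, because $\bu=O(r^{-1})$ and $\int\bff=0$. Therefore
$T=0$. So $\bu\in L^3_{\mathrm{loc}}$ solves \eqref{eq:forced} in the sense of
distributions in $\R^2$, and it is smooth by the usual bootstrap with the
Stokes estimates.
\end{proof}

Part (b) applies to an open set of forces, which contains all those with
$\mathcal M=0$ and $\mathcal A\ne0$. Within the class of small solutions, it
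confirms the expectation of \citet{GW} that a force of zero mean need not
produce the decay $r^{-1}$. It does not exclude a solution bounded by $K/r$
with $K$ large, and it does not describe the solution after it leaves the
neighborhood of zero.

\end{document}
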